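\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\trig}{\operatorname{trig}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Algebraic and transcendental values of\\ trigonometric Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that every convergent series
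  $\sum_{n\geq1} f_1(\pi n\tau_1)\cdots f_r(\pi n\tau_r)/n^s$ of the right
  parity, with elementary trigonometric functions $f_j$ and irrational $\tau_j$
  in a real quadratic field $K$, has its value in $\pi^sK$, and we give a closed
  formula. This extends a theorem of Straub and answers, for a real quadratic
  field, two questions of his. We also prove a converse. Let $\rho$ be a real
  quadratic irrationality and $g$ a rational function of sine and cosine, of
  the parity of $s$, with algebraic coefficients and with its real poles in
  $\pi\Q$. Then $\pi^{-s}\sum_{n\geq1} g(\pi n\rho)/n^s$, when convergent, is
  algebraic if and only if $g$ has no nonreal pole. All algebraic relations
  among these numbers are determined.
\end{abstract}

\section{Introduction}

In 1904, Lerch \cite{lerch} observed that the series
$\sum_{n\geq1}\cot(\pi n\rho)/n^s$ can be summed in closed form when $s\geq3$
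is odd and $\rho$ is a real quadratic irrationality. A typical value is
\begin{equation*}
  \sum_{n=1}^\infty\frac{\cot(\pi n\sqrt2)}{n^3}=\frac{\sqrt2}{360}\,\pi^3 .
\end{equation*}
Proofs were given by Berndt \cite{berndt76}, and Arakawa \cite{arakawa}
treated the twisted series in which the cotangent is replaced with
$e^{2\pi in(u+v\rho)}/(1-e^{2\pi in\rho})$ for rational $u,v$. The analogous
statement for the secant, conjectured by Lal\'in, Rodrigue and Rogers
\cite{lrr}, was established by Berndt and Straub \cite{bs} and by Charollois
and Greenberg \cite{cg}. Straub \cite{straub} then allowed poles of higher
order. With $\trig^{a,b}=\sec^a\csc^b$, he proved that
\begin{equation}\label{eq:straub}
  \sum_{n=1}^\infty\frac{\trig^{a,b}(\pi n\rho)}{n^s}\in\pi^s\Q(\rho)
\end{equation}
for integers $a,b$ and $s\geq\max(a,b,1)+1$ with $s\equiv b\pmod2$, and that
the value is in $(\pi\rho)^s\Q$ when $\rho^2\in\Q$ and $a+b\geq0$.

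Two questions are raised at the end of \cite{straub}. The first is whether
\eqref{eq:straub} extends to series like
\begin{equation}\label{eq:question}
  \sum_{n=1}^\infty\frac{\cot(\pi n\tau_1)\cdots\cot(\pi n\tau_r)}{n^s}
\end{equation}
with quadratic or algebraic irrationalities $\tau_j$. It was prompted by
identities of Komori, Matsumoto and Tsumura \cite{kmt} in which the $\tau_j$
are roots of unity. The second is whether the recursion behind
\eqref{eq:straub} can be replaced with an explicit formula. We answer both
when the $\tau_j$ lie in one real quadratic field. Conjugation in that field is
written $x\mapsto x'$.

\begin{theorem}\label{thm:product}
  Let $K$ be a real quadratic field and $\tau_1,\dots,\tau_r\in K\setminus\Q$.
  Let $a_j,b_j$ and $s\geq1$ be integers with $s\equiv b_1+\dots+b_r\pmod2$.
  Then
  \begin{equation*}
    \psi=\sum_{n=1}^\infty\frac1{n^s}\prod_{j=1}^r\trig^{a_j,b_j}(\pi n\tau_j)
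    \in\pi^sK
  \end{equation*}
  whenever the series converges, as it does for $s>\sum_j\max(a_j,b_j,0)$.

  Suppose also that $\sum_j(a_j+b_j)|\tau_j-\tau_j'|\geq0$. Then conjugating
  all the $\tau_j$ conjugates $\psi/\pi^s$. In particular,
  $\psi\in(\pi\tau_1)^s\Q$ if all $\tau_j^2$ are rational.
\end{theorem}

The case $r=1$ is Straub's theorem. The explicit formula, a finite sum of
generalized Dedekind sums, is given by Theorem~\ref{thm:formula} and
equation~\eqref{eq:value}.

What makes these series evaluable is the position of the poles of the
trigonometric function. Our second result states this as a criterion.

\begin{theorem}\label{thm:dichotomy}
  Let $\rho$ be a real quadratic irrationality, $F\subset\C$ a number field and
  $s\geq1$ an integer. Let $g\in F(\cos x,\sin x)$ satisfy $g(-x)=(-1)^sg(x)$.
  Suppose that the real poles of $g$ lie in $\pi\Q$ and, for convergence, have
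  order less than $s$. Then
  \begin{equation*}
    \frac1{\pi^s}\sum_{n=1}^\infty\frac{g(\pi n\rho)}{n^s}
  \end{equation*}
  lies in $F(\rho)$ if $g$ has no nonreal pole, and is transcendental otherwise.
\end{theorem}

The condition on the orders is exactly the condition for convergence; see
Section~\ref{sec:conv}. Theorem~\ref{thm:product} is proved in
Section~\ref{sec:eval}, and Theorem~\ref{thm:dichotomy} in
Section~\ref{sec:trans}. There we prove more, for all $s$ and all real
quadratic fields at once: the only algebraic relations among these numbers come
from linearity, from the evaluations of Section~\ref{sec:eval}, and from
rescaling the index of summation. In Section~\ref{sec:imag} we show that
Theorem~\ref{thm:product} fails for every imaginary quadratic field.

\begin{example}\label{eg:intro}
  We have, as computed in Example~\ref{eg:compute},
  \begin{align}
    \sum_{n=1}^\infty\frac{\cot(\pi n\sqrt2)\cot(3\pi n\sqrt2)}{n^4}
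      &=\frac{59}{18711}\,\pi^4,\label{eq:eg1}\\
    \sum_{n=1}^\infty\frac1{n^2\,(1+2\cos(2\pi n\sqrt2))}
      &=-\frac{\pi^2}6.\label{eq:eg2}
  \end{align}
  In contrast, the numbers
  \begin{equation}\label{eq:eg3}
    \frac1{\pi^s}\sum_{n=1}^\infty\frac1{n^s\,(k+\cos(\pi n\sqrt d))},
  \end{equation}
  with $s\geq2$ even, $k\geq2$ an integer and $d\geq2$ squarefree, are
  algebraically independent.
\end{example}

\begin{remark}
  The evaluations rest on Lerch's idea of using a modular transformation that
  fixes $\rho$. We apply it to Arakawa's twisted series and, following Straub,
  obtain higher poles by differentiation. The closed formula comes from
  diagonalizing the transformation.

  For transcendence, we identify the contribution of a nonreal pole with a
  value of a weighted Hecke--Mahler series, and use the functional equation
  that Mahler \cite{mahler} found for such series. Their partial derivatives
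  were studied by Nishioka \cite{nishioka93}, and their values at several
  points by Masser \cite{masser}, Pellarin \cite{pellarin}, and Tanaka and
  Tanuma \cite{tt}; see \cite{low} for a single point and arbitrary slope. Once
  the identification is made, these works give special cases of the
  transcendence in Theorem~\ref{thm:dichotomy}. We need arbitrary polynomial
  weights, congruence conditions, several points and several fields together.
  We follow the same general method, with the theorems of Adamczewski and
  Faverjon \cite{af} as the transcendence input.
\end{remark}

\section{Convergence}\label{sec:conv}

Put $e(x)=e^{2\pi ix}$. Sums over $\Z$ are limits of symmetric partial sums.
The periodic Bernoulli functions are given by $\Bbar_0=1$ and
\begin{equation}\label{eq:bern}
  \frac1{(2\pi i)^k}\sum_{n\neq0}\frac{e(nx)}{n^k}=-\frac{\Bbar_k(x)}{k!}
  \qquad(k\geq1,\ x\in\R).
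\end{equation}
Thus $\Bbar_k(x)=B_k(x-\lfloor x\rfloor)$, except that $\Bbar_1$ vanishes on
$\Z$. The partial sums in \eqref{eq:bern} are uniformly bounded.

Until Section~\ref{sec:imag}, $K$ is a real quadratic field. For
$\rho\in K\setminus\Q$ and $N\geq1$, Pell's equation provides
\begin{equation}\label{eq:gamma}
  \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\operatorname{SL}_2(\Z),
  \qquad c>0,\qquad\gamma\rho=\rho,
\end{equation}
with $\gamma\equiv I\pmod N$; see \cite[Lemma 3.1]{straub}. Such a $\gamma$
also fixes $\rho'$. Its eigenvalues are $\varepsilon=c\rho+d$ and
$\varepsilon'=1/\varepsilon$. They are real and irrational, so
$|\varepsilon|\neq1$.

A \emph{trigonometric sequence} over $K$ is a function on $\Z\setminus\{0\}$ of
the form
\begin{equation}\label{eq:seq}
  f(n)=\sum_u e(nu)\,R_u(e(n\rho)).
\end{equation}
Here $\rho\in K\setminus\Q$, the index $u$ runs over a finite subset of
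$\Q/\Z$, and the $R_u\in\Qbar(X)$ are rational functions whose poles on the
unit circle are roots of unity. The \emph{order} of $f$ is the largest order of
such a pole, or $0$ if there is none. We call $f$ \emph{cyclotomic} if the
$R_u$ have no other poles in $\C^\times$.

Equivalently, $f(n)=R^{[n]}(e(n\rho))$, where $R^{[n]}=\sum_ue(nu)R_u$ is
periodic in $n$. The $R^{[n]}$ are determined by $f$ and $\rho$, and by Fourier
inversion they span the same space as the $R_u$. If $\rho=k\rho_0+x$ with
$k\in\Z$ and $x\in\Q$, then $f$ can be written in terms of $\rho_0$, using
$R^{[n]}(e(nx)X^k)$. Finitely many $\rho\in K$ always have a common $\rho_0$.
Hence the order and the property of being cyclotomic do not depend on $\rho$,
and the sequences of order less than $s$ form a $\Qbar$-vector space
$\mathcal T_{K,s}$. We study
\begin{equation*}
  \Psi_s(f)=\frac1{(2\pi i)^s}\sum_{n\neq0}\frac{f(n)}{n^s}.
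\end{equation*}

\begin{theorem}\label{thm:conv}
  Let $f$ have order $p$, and let $s\geq1$ be an integer. If $s>p$, then
  $\Psi_s(f)$ converges, absolutely when $s\geq2$. If $s\leq p$, then its terms
  do not tend to $0$.
\end{theorem}

\begin{proof}
  If $p=0$, the Laurent expansions of the $R_u$ on the unit circle give
  $f(n)=\sum_xc_x\,e(nx)$ with $x\in K$ and $\sum_x|c_x|<\infty$. So $f$ is
  bounded and, by dominated convergence,
  \begin{equation}\label{eq:p0}
    \Psi_s(f)=-\frac1{s!}\sum_xc_x\,\Bbar_s(x).
  \end{equation}

  Let $p\geq1$, and write $\|z\|$ for the distance from $z$ to $\Z$. Since
  $\|n\rho\|\gg1/|n|$, the points $n\rho$ with $L\leq n<2L$, together with $0$,
  have mutual distances $\gg1/L$ modulo $1$. Therefore
  $\sum_{L\leq n<2L}\|n\rho\|^{-p}\ll\sum_{k\leq L}(L/k)^p\ll L^p\log(2L)$.
  Summing over $L=1,2,4,\dots$ gives
  \begin{equation}\label{eq:dioph}
    \sum_{n=1}^\infty\frac1{n^s\|n\rho\|^p}<\infty\qquad(s>p).
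  \end{equation}
  If the poles on the unit circle are $M$th roots of unity, then
  $f(n)\ll\|nM\rho\|^{-p}$, and \eqref{eq:dioph} for $M\rho$ proves convergence.

  For the last claim, choose $n_0\neq0$ and $x_0\in\Q$ such that $R^{[n_0]}$
  has a pole of order $p$ at $e(-x_0)$. Let $N$ be a period of $R^{[n]}$. Take
  $\gamma$ as in \eqref{eq:gamma}, congruent to $I$ modulo $N$ times the
  denominator of $x_0$, and invert it if necessary to have $|\varepsilon|<1$.
  The row vectors $(n_k,x_k)=(n_0,x_0)\gamma^k$ are congruent to $(n_0,x_0)$
  modulo $N\Z^2$, and
  \begin{equation*}
    n_k\rho+x_k=\varepsilon^k(n_0\rho+x_0),\qquad
    n_k\rho'+x_k=\varepsilon^{-k}(n_0\rho'+x_0).
  \end{equation*}
  Hence $|n_k|\asymp|\varepsilon|^{-k}$ and
  $|e(n_k\rho)-e(-x_0)|\asymp|\varepsilon|^k$ as $k\to\infty$. It follows that
  $|f(n_k)|\asymp|n_k|^p$.
\end{proof}

\section{Twisted Eichler integrals}\label{sec:eichler}

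Let $u,v\in\Q$ with $0\leq v<1$. For $k\geq1$, define
\begin{equation*}
  C_k(z;v)=\frac1{(2\pi i)^k}\sum_{m\in\Z}\frac{e(-mv)}{(z+m)^k}.
\end{equation*}
Classically, $C_1(z;v)=e(vz)/(e(z)-1)$, with $\frac12$ added when $v=0$. The
relation $\frac{d}{dz}C_k=-2\pi ik\,C_{k+1}$ then shows that, apart from this
constant in $C_1(z;0)$,
\begin{equation}\label{eq:triangular}
  C_k(z;v)\in\frac{e(vz)}{(e(z)-1)^k}
   +\sum_{j=1}^{k-1}\Q\,\frac{e(vz)}{(e(z)-1)^j}.
\end{equation}
In particular, $C_k(z;v)\ll1+\|z\|^{-k}$ on $\C\setminus\Z$. Our basic series
are
\begin{equation*}
  Z_{s,k}(\tau)=Z_{s,k}(\tau;u,v)
   =\frac1{(2\pi i)^s}\sum_{n\neq0}\frac{e(nu)\,C_k(n\tau;v)}{n^s}
   \qquad(s\geq2).
\end{equation*}
They are holomorphic in the upper half-plane. Fix $w\geq3$ and put
$E=Z_{w-1,1}$. This is an Eichler integral of an Eisenstein series of weight
$w$ with its constant term removed. Termwise differentiation gives
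\begin{equation}\label{eq:deriv}
  E^{(k-1)}(\tau)=(-1)^{k-1}(k-1)!\,Z_{w-k,k}(\tau)\qquad(1\leq k\leq w-2).
\end{equation}

Let $\chi(n,m)=e(nu-mv)$. We say that $\gamma\in\operatorname{SL}_2(\Z)$
\emph{preserves} $\chi$ if $\chi((n,m)\gamma)=\chi(n,m)$ on $\Z^2$. This holds
if $\gamma\equiv I$ modulo the denominators of $u$ and $v$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c>0$,
put $y_h=(v+h)/c$ and
\begin{equation}\label{eq:period}
  P(\tau)=\sum_{k=0}^wD_k\,(c\tau+d)^{k-1},\qquad
  D_k=\sum_{h=0}^{c-1}\frac{\Bbar_k(u+ay_h)\,\Bbar_{w-k}(-y_h)}{k!\,(w-k)!}.
\end{equation}
The generalized Dedekind sums $D_k$ are rational. The next formula is a case of
the transformation laws of Berndt \cite{berndt73} and Arakawa \cite{arakawa}.
We include a short proof in our normalization.

\begin{proposition}\label{prop:transform}
  If $c>0$ and $\gamma$ preserves $\chi$, then, for $\operatorname{Im}\tau>0$,
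  \begin{equation*}
    (c\tau+d)^{w-2}E(\gamma\tau)-E(\tau)=P(\tau).
  \end{equation*}
\end{proposition}

\begin{proof}
  Put $J=c\tau+d$. If $(n_1,m_1)=(n,m)\gamma$, then
  $J(n\,\gamma\tau+m)=n_1\tau+m_1=(n_1J-n)/c$. The function
  \begin{equation*}
    \phi(n,n_1)=\sum_{h=0}^{c-1}e\bigl(n(u+ay_h)-n_1y_h\bigr)
  \end{equation*}
  equals $c\chi(n,m)=c\chi(n_1,m_1)$ if $n_1=an+cm$ with $m\in\Z$, and is $0$
  otherwise. Hence
  \begin{align*}
    (2\pi i)^wJ^{w-2}E(\gamma\tau)
      &=\sum_{n\neq0}\frac{J^{w-1}}{n^{w-1}}
        \sum_{n_1\in\Z}\frac{\phi(n,n_1)}{n_1J-n},\\
    (2\pi i)^wE(\tau)
      &=\sum_{n_1\neq0}\frac1{n_1^{w-1}}
        \sum_{n\in\Z}\frac{\phi(n,n_1)}{n_1J-n}.
  \end{align*}
  As $J$ is not real, $|n_1J-n|\gg|nn_1|^{1/2}$. So, for $nn_1\neq0$,
  \begin{equation*}
    \frac1{n_1J-n}=\frac1{n_1J}+O\bigl(|n|^{1/2}|n_1|^{-3/2}\bigr).
  \end{equation*}
  The symmetric partial sums of the first inner sum are therefore
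  $O(|n|^{1/2})$. Likewise, those of the second are $O(|n_1|^{1/2})$. Since
  $w\geq3$, dominated convergence shows that both double series are the limits
  of their sums over the squares $|n|,|n_1|\leq L$. We subtract these finite
  sums. A term with $nn_1\neq0$ gives
  \begin{equation*}
    \frac{\phi(n,n_1)}{n_1J-n}
    \left(\frac{J^{w-1}}{n^{w-1}}-\frac1{n_1^{w-1}}\right)
    =\phi(n,n_1)\sum_{k=1}^{w-1}\frac{J^{k-1}}{n^kn_1^{w-k}},
  \end{equation*}
  and the other terms are $-J^{w-1}\phi(n,0)/n^w$ and
  $-J^{-1}\phi(0,n_1)/n_1^w$. Let $L\to\infty$. By \eqref{eq:bern}, the three
  kinds of terms sum to $(2\pi i)^w$ times the parts of $P(\tau)$ with $0<k<w$,
  $k=w$ and $k=0$, respectively.
\end{proof}

\section{Evaluating the series}\label{sec:eval}

We now evaluate $Z_{s,p}$ at real quadratic irrationalities. The case $p=1$ is
the formula of Berndt and Arakawa used in \cite[Section 3]{cg}.

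\begin{theorem}\label{thm:formula}
  Let $\rho\in K\setminus\Q$, $s>p\geq1$ and $w=s+p$. Let $\gamma$ be as in
  \eqref{eq:gamma} and preserve $\chi$. With $\varepsilon=c\rho+d$ and $P$ as
  in \eqref{eq:period},
  \begin{equation*}
    Z_{s,p}(\rho)=(-1)^{p-1}(\rho-\rho')^s\sum_{j=1}^p
    \frac{\binom{w-1-j}{s-1}}{\varepsilon^{w-2j}-1}\,
    \Res_{\tau=\rho}\frac{P(\tau)}{(\tau-\rho)^j(\tau-\rho')^{w-j}}.
  \end{equation*}
  In particular, $Z_{s,p}(\rho)\in K$ and $Z_{s,p}(\rho')=Z_{s,p}(\rho)'$.
\end{theorem}

\begin{proof}
  In the sector $|\operatorname{Re}\tau-\rho|\leq\operatorname{Im}\tau$ we have
  \begin{equation*}
    |n\rho+m|\leq|n\tau+m|+\sqrt2\,|n|\operatorname{Im}\tau\leq3\,|n\tau+m|,
  \end{equation*}
  so that $C_k(n\tau;v)\ll\|n\rho\|^{-k}$. For $k\leq p$ we have $w-k>k$. By
  \eqref{eq:dioph} and dominated convergence,
  $Z_{w-k,k}(\tau)\to Z_{w-k,k}(\rho)$ as $\tau\to\rho$ in the sector. Taylor's
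  formula and \eqref{eq:deriv} now give, in the sector,
  \begin{equation}\label{eq:taylor}
    E(\tau)=\sum_{k=1}^p(-1)^{k-1}Z_{w-k,k}(\rho)(\tau-\rho)^{k-1}
     +o(|\tau-\rho|^{p-1}).
  \end{equation}

  Let $Q_j(\tau)=(\tau-\rho)^{j-1}(\tau-\rho')^{w-1-j}$. As $Q_j$ vanishes at
  $\rho$ to order exactly $j-1$, we can rewrite \eqref{eq:taylor} as
  $E=\sum_{j=1}^pe_jQ_j+o(|\tau-\rho|^{p-1})$ with constants $e_j$. The
  coefficient of $(\tau-\rho)^{p-1}$ yields
  \begin{equation}\label{eq:Zej}
    Z_{s,p}(\rho)=(-1)^{p-1}(\rho-\rho')^{s-1}
     \sum_{j=1}^p\binom{w-1-j}{s-1}e_j.
  \end{equation}
  From
  \begin{equation*}
    \gamma\tau-\rho=\frac{\tau-\rho}{\varepsilon(c\tau+d)},\qquad
    \gamma\tau-\rho'=\frac{\varepsilon(\tau-\rho')}{c\tau+d}
  \end{equation*}
  we get $(c\tau+d)^{w-2}Q_j(\gamma\tau)=\varepsilon^{w-2j}Q_j(\tau)$. Let
  $\tau\to\rho$ vertically. Then $\gamma\tau\to\rho$ within the sector, because
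  the derivative of $\gamma$ at $\rho$ is $\varepsilon^{-2}>0$.
  Proposition~\ref{prop:transform} therefore gives
  \begin{equation*}
    P(\tau)=\sum_{j=1}^p(\varepsilon^{w-2j}-1)\,e_jQ_j(\tau)
     +o(|\tau-\rho|^{p-1}).
  \end{equation*}
  The error term is holomorphic at $\rho$, so it vanishes there to order at
  least $p$. In the coordinate $z=(\tau-\rho)/(\tau-\rho')$,
  \begin{equation*}
    \frac{(\rho-\rho')\,Q_k(\tau)\,d\tau}{(\tau-\rho)^j(\tau-\rho')^{w-j}}
     =z^{k-j}\,\frac{dz}z .
  \end{equation*}
  Taking residues, we find, for $1\leq j\leq p$,
  \begin{equation*}
    (\varepsilon^{w-2j}-1)\,e_j=(\rho-\rho')
     \Res_{\tau=\rho}\frac{P(\tau)}{(\tau-\rho)^j(\tau-\rho')^{w-j}}.
  \end{equation*}
  Since $w-2j\geq s-p>0$, we can solve for $e_j$ and substitute in
  \eqref{eq:Zej}. The last assertions hold because $P\in\Q(\tau)$ and the same
  $\gamma$ serves for $\rho'$.
\end{proof}

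\begin{proposition}\label{prop:cyclotomic}
  Let $f\in\mathcal T_{K,s}$ be cyclotomic and given by \eqref{eq:seq}, with all
  $R_u\in F(X)$ for a number field $F$. Then $\Psi_s(f)\in F(\rho)$. If $F=\Q$
  and the $R_u$ are finite at $0$ and $\infty$, then replacing $\rho$ with
  $\rho'$ conjugates $\Psi_s(f)$.
\end{proposition}

\begin{proof}
  By linearity, we may assume $f(n)=e(nu)R(e(n\rho))$, of order $p<s$. For a
  suitable $M$, the function $(X^M-1)^pR(X)$ is a Laurent polynomial over $F$.
  Repeated division by $X^M-1$ writes $R$ as a Laurent polynomial plus an
  $F$-linear combination of the $X^h/(X^M-1)^k$ with $0\leq h<M$ and
  $1\leq k\leq p$. By \eqref{eq:triangular}, we obtain a finite expansion
  \begin{equation*}
    R(e(z))=\sum_j\ell_j\,e(jz)
     +\sum_{h=0}^{M-1}\sum_{k=1}^pc_{h,k}\,C_k(Mz;h/M)
  \end{equation*}
  with $\ell_j,c_{h,k}\in F$. Consequently,
  \begin{equation}\label{eq:value}
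    \Psi_s(f)=-\frac1{s!}\sum_j\ell_j\,\Bbar_s(u+j\rho)
     +\sum_{h=0}^{M-1}\sum_{k=1}^pc_{h,k}\,Z_{s,k}(M\rho;u,h/M).
  \end{equation}
  If $R$ is finite at $0$ and $\infty$, then $\ell_j=0$ for $j\neq0$. Both
  claims now follow from Theorem~\ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
  Choose $\rho\in K$ and $N\geq1$ with $\tau_j/2=k_j\rho+h_j/N$ for integers
  $h_j$ and $k_j\neq0$. In the ring $\Q(X)[Y]/(Y^N-1)$, put
  $W_j=X^{k_j}Y^{h_j}$. The elements $W_j\pm W_j^{-1}$ are units, since they
  divide $W_j^{4N}-1=X^{4Nk_j}-1$. Hence
  \begin{equation}\label{eq:ring}
    \prod_{j=1}^r\biggl(\frac2{W_j+W_j^{-1}}\biggr)^{a_j}
    \biggl(\frac2{W_j-W_j^{-1}}\biggr)^{b_j}=\sum_{h=0}^{N-1}Y^hR_{h/N}(X)
  \end{equation}
  with $R_{h/N}\in\Q(X)$. Substituting $Y=e(n/N)$ gives $R^{[n]}(X)$. The
  left-hand side shows that its poles in $\C^\times$ are roots of unity, of
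  order at most $\sum_j\max(a_j,b_j,0)$. Substituting also $X=e(n\rho)$ thus
  gives a cyclotomic sequence $f$. With $b=\sum_jb_j$,
  \begin{equation*}
    \prod_{j=1}^r\trig^{a_j,b_j}(\pi n\tau_j)=i^bf(n).
  \end{equation*}
  The terms $f(n)/n^s$ are even in $n$. By Theorem~\ref{thm:conv}, $\psi$
  converges if and only if $f\in\mathcal T_{K,s}$, and then
  $\psi=\frac12i^{b+s}(2\pi)^s\Psi_s(f)$. As $b+s$ is even,
  Proposition~\ref{prop:cyclotomic} gives $\psi\in\pi^sK$.

  At $X=0$ and at $X=\infty$, the function $R^{[n]}$ vanishes to order
  $\sum_j(a_j+b_j)|k_j|$, a positive multiple of
  $\sum_j(a_j+b_j)|\tau_j-\tau_j'|$. If this is nonnegative, the second part of
  Proposition~\ref{prop:cyclotomic} proves the claim on conjugation. If also
  $\tau_j'=-\tau_j$ for all $j$, we get $(\psi/\pi^s)'=(-1)^s\psi/\pi^s$, so
  $\psi/(\pi\tau_1)^s$ is rational.
\end{proof}

\begin{example}\label{eg:compute}
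  We have $(1+2\cos2\pi z)^{-1}=C_1(3z;\frac23)-C_1(3z;\frac13)$ and
  $C_1(z;\frac23)=-C_1(-z;\frac13)$. So, for even $s$,
  \begin{equation*}
    S_s=\sum_{n=1}^\infty\frac1{n^s(1+2\cos(2\pi n\sqrt2))}
       =-(2\pi i)^sZ_{s,1}(3\sqrt2;0,\tfrac13).
  \end{equation*}
  Take $\gamma=\left(\begin{smallmatrix}-17&72\\4&-17\end{smallmatrix}\right)$.
  For $w=3$ we find $(D_0,\dots,D_3)=(-1,75,-75,1)/2592$. Hence
  $Z_{2,1}=(\varepsilon+\varepsilon^{-1}-74)/2592=-1/24$, which is
  \eqref{eq:eg2}. For $w=5$ we find $S_4=-127\pi^4/8910$. With
  $\gamma=\left(\begin{smallmatrix}3&4\\2&3\end{smallmatrix}\right)$,
  Theorem~\ref{thm:formula} gives $Z_{4,2}(\sqrt2;0,0)=-1/2240$, that is,
  $\sum_{n\geq1}\cot^2(\pi n\sqrt2)/n^4=\pi^4/315$. Now \eqref{eq:eg1} follows
  from
  \begin{equation*}
    3\cot x\cot3x=\cot^2x-2-\frac2{1+2\cos2x}.
  \end{equation*}
\end{example}

\section{Background on Mahler's method}\label{sec:mahler}

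A square matrix $T=(t_{jk})$ with nonnegative integer entries acts on points
$\mathbf z=(z_k)$ by $T\mathbf z=(\prod_kz_k^{t_{jk}})_j$. We write
$\mathbf z^\mu=\prod_kz_k^{\mu_k}$. Consider such a matrix, a point
$\mathbf a$ with nonzero algebraic coordinates, and finitely many power series
$H_j(\mathbf z)$ with coefficients in a number field, subject to the following
conditions.
\begin{enumerate}
  \item[(M1)] $T$ is nonsingular, none of its eigenvalues is a root of unity,
  and its spectral radius has an eigenvector with positive entries.
  \item[(M2)] $T^n\mathbf a\to0$, and no nonzero integer vector $\mu$ satisfies
  $(T^n\mathbf a)^\mu=1$ for all $n$ in an infinite arithmetic progression.
  \item[(M3)] Each $H_j$ converges in an open polydisc containing $\mathbf a$
  and satisfies $H_j(\mathbf z)=c_jH_j(T\mathbf z)+r_j(\mathbf z)$, where
  $c_j\in\Qbar^\times$ and $r_j\in\Qbar(\mathbf z)$ is defined at
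  $T^n\mathbf a$ for all $n\geq0$.
  \item[(M4)] No nontrivial $\Qbar$-linear combination of the $H_j$ is a
  rational function.
\end{enumerate}

\begin{theorem}\label{thm:mahler}
  Given finitely many systems satisfying (M1)--(M4), whose matrices have
  pairwise multiplicatively independent spectral radii, the values
  $H_j(\mathbf a)$ of all the systems together are algebraically independent.
\end{theorem}

This is a combination of known results. By \cite[Theorem 3.2.2]{nishioka},
conditions (M1), (M3) and (M4) make the $H_j$ of one system algebraically
independent over $\Qbar(\mathbf z)$. Conditions (M1) and (M2) say that
$(T,\mathbf a)$ is admissible in the sense of \cite[Section 4]{af}, and (M3)
makes $\mathbf a$ a regular point of the linear system satisfied by $1$ and the
$H_j$. By \cite[Corollary 2.5]{af}, the values then have the same transcendence
degree as the functions; for systems of this shape, that result goes back to
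Kubota. By \cite[Corollary 2.9]{af}, the transcendence degrees of the different
systems add.

We also use a lemma of Loxton and van der Poorten; see
\cite[Lemma 3.4.9]{nishioka}.

\begin{lemma}\label{lem:basis}
  Given finitely many algebraic numbers $\alpha$ with $0<|\alpha|<1$, there are
  multiplicatively independent algebraic numbers $\beta_1,\dots,\beta_t$ with
  $0<|\beta_j|<1$ such that each $\alpha$ is a root of unity times a monomial
  in the $\beta_j$ with nonnegative integer exponents.
\end{lemma}

\section{Transcendence and algebraic relations}\label{sec:trans}

For $f\in\mathcal T_{K,s}$ and an integer $D\neq0$, define
$V_Df\in\mathcal T_{K,s}$ by $(V_Df)(n)=D^sf(n/D)$ if $D\mid n$, and
$(V_Df)(n)=0$ otherwise. Clearly $\Psi_s(V_Df)=\Psi_s(f)$. Let
$\mathcal A_{K,s}$ be the subspace of $\mathcal T_{K,s}$ spanned by its
cyclotomic sequences and by the differences $f-V_Df$. By
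Proposition~\ref{prop:cyclotomic}, $\Psi_s$ takes algebraic values on
$\mathcal A_{K,s}$. This accounts for all relations.

\begin{theorem}\label{thm:relations}
  For each of finitely many pairs $(K,s)$, choose finitely many
  $f\in\mathcal T_{K,s}$ that are linearly independent modulo
  $\mathcal A_{K,s}$. Then all the numbers $\Psi_s(f)$ together are
  algebraically independent. In particular, $\Psi_s(f)$ is algebraic if and
  only if $f\in\mathcal A_{K,s}$.
\end{theorem}

We first bring sequences into a normal form. Fix $\theta\in K$ with
$\theta>\theta'$, and a tuple $\beta=(\beta_1,\dots,\beta_t)$ of
multiplicatively independent algebraic numbers with $0<|\beta_j|<1$. Let $\nu$
run over the vectors in $\Z_{\geq0}^t$ whose entries have greatest common
divisor $1$, and $u$ over $\Q/\Z$. A \emph{datum} is a family $q=(q_{\nu,u})$
of quasi-polynomials over $\Qbar$ (polynomials in $m$ with periodic
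coefficients), almost all zero. It defines a trigonometric sequence of
order~$0$,
\begin{equation*}
  f_q(n)=\sum_{\nu,u}\sum_{m=1}^\infty
   q_{\nu,u}(m)\,\beta^{m\nu}\,e\bigl(n(m\theta+u)\bigr).
\end{equation*}

\begin{lemma}\label{lem:reduce}
  Given finitely many $f\in\mathcal T_{K,s}$, with $K$ fixed and $s$ allowed to
  vary, there are $\theta$ and $\beta$ such that each $f$ is congruent to some
  $f_q$ modulo $\mathcal A_{K,s}$. If a single sequence $f(n)=R(e(n\rho))$ is
  given, which is not cyclotomic and satisfies $R(1/X)=(-1)^sR(X)$, then one
  can take $q\neq0$.
\end{lemma}

\begin{proof}
  Write the sequences with a common $\rho$. Changing its sign if necessary, we
  have $\rho>\rho'$. Each rational function involved is uniquely a sum
  $R^0(X)+R^+(X)+R^-(1/X)$, where the poles of $R^0$ in $\C^\times$ are roots
  of unity, and $R^\pm$ vanish at $0$ and have all their poles on the Riemann
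  sphere in $1<|X|<\infty$. By partial fractions, $R^\pm(X)$ is a finite sum of
  series $\sum_{m\geq1}P_\alpha(m)\alpha^mX^m$, with $\alpha$ algebraic,
  $0<|\alpha|<1$, and $0\neq P_\alpha\in\Qbar[m]$. Discard the part $R^0$ and
  apply $V_{-1}$ to the part $R^-$. Modulo $\mathcal A_{K,s}$, each $f$ becomes
  a finite sum of sequences
  \begin{equation*}
    h(n)=\sum_{m=1}^\infty P_\alpha(m)\,\alpha^m\,e\bigl(n(m\rho+u)\bigr),
    \qquad u\in\Q.
  \end{equation*}
  By Lemma~\ref{lem:basis}, each $\alpha$ is of the form $\zeta\beta^{k\nu}$,
  with $\zeta$ a root of unity, $k\geq1$, and $\nu$ as above. Let $k_0$ be a
  common multiple of all the $k$, and put $\theta=\rho/k_0$. With $D=k_0/k$, we
  replace $h$ with
  \begin{equation*}
    (V_Dh)(n)=D^{s-1}\sum_{j=0}^{D-1}\sum_{m=1}^\infty
     P_\alpha(m)\,\zeta^m\beta^{km\nu}\,
     e\Bigl(n\Bigl(km\theta+\frac{u+j}D\Bigr)\Bigr).
  \end{equation*}
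  Taking $km$ as the new index shows that this is of the form $f_q$.

  In the situation of the second claim, $R^-=(-1)^sR^+$ by uniqueness. So $f$
  is congruent to $2R^+(e(n\rho))$, where $R^+\neq0$, and every $h$ has $u=0$.
  Fix a $\nu$ that occurs and the least $k$ that occurs with it, so that $D$ is
  the largest for this $\nu$. A congruence $1/D\equiv j/D_1\pmod1$ forces
  $D\mid D_1$. Hence only this $k$ contributes to $q_{\nu,1/D}$, and
  $q_{\nu,1/D}(km)$ is a nonzero multiple of
  $\sum_\zeta P_{\zeta\beta^{k\nu}}(m)\,\zeta^m$. The $\zeta$ here are
  distinct, so the sum does not vanish identically.
\end{proof}

\begin{proposition}\label{prop:independent}
  For each of finitely many fields $K$, fix $\theta$ and $\beta$. For each of
  these fields and each of finitely many $s\geq1$, choose finitely many
  linearly independent data $q$. Then all the numbers $\Psi_s(f_q)$ together
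  are algebraically independent.
\end{proposition}

\begin{proof}
  We construct one system as in Section~\ref{sec:mahler} for each field.

  \emph{Step 1: reduction to Hecke--Mahler series.}
  For rational $r$, replacing $\theta$ with $\theta-r$ and $q_{\nu,u}(m)$ with
  $q_{\nu,u-mr}(m)$ is a linear bijection on data that preserves $f_q$. So we
  may assume $\theta=-\theta'>0$. Choose a common multiple $N$ of all periods
  and of the denominators of all $u$ that occur, such that $\rho=N\theta$ has
  $\Delta=\rho^2\in\Z$. Each $f_q$ is a linear combination of the sequences
  \begin{equation*}
    f_{\nu,\kappa,j}(n)=\sum_{\substack{m\geq1\\ m\equiv\kappa_1\ (N)}}
     m^j\beta^{m\nu}\,e\Bigl(n\,\frac{m\rho-\kappa_2}N\Bigr),
  \end{equation*}
  with $j\geq0$ and $\kappa=(\kappa_1,\kappa_2)\in\{1-N,\dots,0\}^2$. Linearly
  independent data give linearly independent vectors of coefficients. It thus
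  suffices to prove that the numbers $\Psi_s(f_{\nu,\kappa,j})$, for all
  $K,s,\nu,\kappa,j$, are algebraically independent.

  Put $\lambda=m\rho-l$ and $\lambda'=-m\rho-l$. For $Q\in K[m,l]$, define
  \begin{equation*}
    H_\kappa[Q](X,Y)=\sum_{\substack{0<l<m\rho\\ (m,l)\equiv\kappa\ (N)}}
     Q(m,l)\,X^mY^l .
  \end{equation*}
  This converges for $|X|<1$, $|X||Y|^\rho<1$. For irrational $x>0$,
  \begin{equation*}
    \Bbar_s(x)=B_s(x)-s\sum_{1\leq k<x}(x-k)^{s-1}.
  \end{equation*}
  Insert this in \eqref{eq:p0}, with $x=(m\rho-\kappa_2)/N$ and
  $l=\kappa_2+kN$. The polynomial $B_s(x)$ contributes the value at $\beta^\nu$
  of a rational function over $K$. Therefore
  \begin{equation*}
    \Psi_s(f_{\nu,\kappa,j})\in\Qbar+\frac{N^{1-s}}{(s-1)!}\,
     H_\kappa[m^j\lambda^{s-1}](\beta^\nu,1).
  \end{equation*}
  The monomials $m^j\lambda^{s-1}$ with $j\geq0$, $s\geq1$ form a basis of
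  $K[m,l]$. So do the $\lambda^a\lambda'^b$ with $a,b\geq0$. Hence it is enough
  to treat the values at $\mathbf a=(\beta,\mathbf1)$ of any finite set of the
  series
  \begin{equation}\label{eq:family}
    H_\kappa[\lambda^a\lambda'^b](\mathbf X^\nu,\mathbf Y^\nu)
  \end{equation}
  in the $2t$ variables $X_1,\dots,X_t,Y_1,\dots,Y_t$.

  \emph{Step 2: conditions (M1)--(M3).}
  Choose positive integers $x\equiv1$, $y\equiv0\pmod N$ with
  $x^2-\Delta y^2=1$, and put
  \begin{equation*}
    A=\begin{pmatrix}x&\Delta y\\y&x\end{pmatrix},\qquad\eta=x+y\rho>1.
  \end{equation*}
  The map $(m,l)\mapsto(m,l)A$ permutes each residue class modulo $N$, divides
  $\lambda$ by $\eta$ and multiplies $\lambda'$ by $\eta$. It maps the cone
  $0<l<m\rho$ onto the cone $m\Delta y/x<l<m\rho$. So
  $H=H_\kappa[\lambda^a\lambda'^b]$ satisfies
  \begin{equation*}
    H(X,Y)=\eta^{b-a}H(X^xY^{\Delta y},X^yY^x)
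     +\sum_{\substack{0<l\leq m\Delta y/x\\(m,l)\equiv\kappa\ (N)}}
      \lambda^a\lambda'^bX^mY^l .
  \end{equation*}
  The last sum runs over finitely many disjoint translates of the monoid
  generated by $(N,0)$ and $(Nx,N\Delta y)$. It is therefore a rational function
  whose denominator is a power of $(1-X^N)(1-X^{Nx}Y^{N\Delta y})$. In
  particular, it is defined for $|X|<1$, $|Y|\leq1$.

  Let $T$ act by $A$ on each pair $(X_j,Y_j)$. Then (M1) holds, with spectral
  radius $\eta$. If $\eta^n=x_n+y_n\rho$, then $T^n\mathbf a$ consists of the
  pairs $(\beta_j^{x_n},\beta_j^{y_n})$. This gives (M3) for the series
  \eqref{eq:family}, and $T^n\mathbf a\to0$. A relation
  $\prod_j\beta_j^{\mu_jx_n+\tilde\mu_jy_n}=1$ forces
  $\mu_jx_n+\tilde\mu_jy_n=0$ for all $j$. If this holds for two values of $n$,
  then all $\mu_j$ and $\tilde\mu_j$ vanish. This proves (M2).

  \emph{Step 3: condition (M4).}
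  A linear combination of the series \eqref{eq:family} has the form
  \begin{equation*}
    G=\sum_\nu\ \sum_{0<l<m\rho}\phi_\nu(m,l)\,
     \mathbf X^{m\nu}\mathbf Y^{l\nu},
  \end{equation*}
  with finitely many $\nu$, where $\phi_\nu$ is a polynomial on each residue
  class modulo $N$. Suppose that $UG$ is a polynomial for some polynomial
  $U\neq0$. We must show that every $\phi_\nu$ is zero.

  Put $\iota_\nu(m,l)=(m\nu,l\nu)$. Any two of the planes $\iota_\nu(\R^2)$ meet
  only at $0$. Fix $\nu$ and a coset of $\iota_\nu(\Z^2)$ in $\Z^{2t}$ that
  contains an exponent of $U$. As $\lambda$ is injective on $\Z^2$, one exponent
  $\omega_0$ of $U$ in this coset is such that all the others in it are of the
  form $\omega_0+\iota_\nu(\xi)$ with $\lambda(\xi)>0$. Let $\sigma>0$ be
  smaller than all these $\lambda(\xi)$.

  Take $(m,l)$ with $0<\lambda(m,l)<\sigma$ and $m$ large. The coefficient of
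  $UG$ at $\omega_0+\iota_\nu(m,l)$ is zero. An exponent $\omega$ of $U$
  contributes to it only if $\omega_0-\omega+\iota_\nu(m,l)$ is an exponent of
  $G$. For large $m$, this point lies on none of the other planes. So
  $\omega=\omega_0+\iota_\nu(\xi)$ with $\lambda(m,l)-\lambda(\xi)>0$, which
  forces $\omega=\omega_0$. Hence $\phi_\nu(m,l)=0$.

  Suppose that on some residue class
  $\phi_\nu=\sum_{j\leq J}m^jp_j(\lambda)$ with polynomials $p_j$ and
  $p_J\neq0$. By Kronecker's theorem, each point of $(0,\sigma)$ is a limit of
  values $\lambda(m,l)$ with $(m,l)$ in that class and $m\to\infty$. Dividing
  $\phi_\nu(m,l)=0$ by $m^J$ shows that $p_J$ vanishes on $(0,\sigma)$, a
  contradiction. This proves (M4).

  Finally, every nonzero power of $\eta$ generates $K$. So the spectral radii
  belonging to different fields are pairwise multiplicatively independent, and
  Theorem~\ref{thm:mahler} applies.
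\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
  Apply Lemma~\ref{lem:reduce} in each field. Sequences that are linearly
  independent modulo $\mathcal A_{K,s}$ have linearly independent data, and
  $\Psi_s(f)-\Psi_s(f_q)$ is algebraic. Now use
  Proposition~\ref{prop:independent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
  The function $g$ lies in $F(\cos x)$ for even $s$, and in
  $\sin x\cdot F(\cos x)$ for odd $s$. So $g(x)=i^sR(e^{ix})$ with $R\in F(X)$
  and $R(1/X)=(-1)^sR(X)$. The sequence $f(n)=R(e(n\rho/2))$ lies in
  $\mathcal T_{K,s}$ for $K=\Q(\rho)$, and the number in question is
  $\frac12(-2)^s\Psi_s(f)$. If $g$ has no nonreal pole, then $f$ is cyclotomic
  and Proposition~\ref{prop:cyclotomic} applies. Otherwise, by
  Lemma~\ref{lem:reduce}, $\Psi_s(f)\in\Qbar+\Psi_s(f_q)$ with $q\neq0$. This is
  transcendental by Proposition~\ref{prop:independent}.
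\end{proof}

The claim about \eqref{eq:eg3} follows as well. For fixed $d$ and $s$, a
nontrivial $\Qbar$-linear combination of the functions $1/(k+\cos x)$ has a
nonreal pole. By Theorem~\ref{thm:dichotomy}, the corresponding sequence is not
in $\mathcal A_{K,s}$. So Theorem~\ref{thm:relations} applies.

\section{Imaginary quadratic irrationalities}\label{sec:imag}

Several classical evaluations take place at $\tau=i$ or $\tau=e^{2\pi i/3}$;
see \cite{kmt,straub}. They do not extend to a statement like
Theorem~\ref{thm:product}.

\begin{proposition}
  Let $K$ be an imaginary quadratic field.
  \begin{enumerate}
    \item For some $\tau\in K\setminus\Q$, the number
    $\pi^{-1}\sum_{n\geq1}\csc(\pi n\tau)/n$ is transcendental.
    \item Except for at most one field $K$, there are $\tau\in K\setminus\Q$ and
    a pair $(r,s)$ among $(1,3)$, $(1,5)$, $(2,4)$, $(3,3)$ such that
    $\sum_{n\geq1}\cot^r(\pi n\tau)/n^s\notin\pi^sK$.
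  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\tau=iy\in K$ with $y>0$. Expanding in geometric series gives the
  classical identity
  \begin{equation*}
    \sum_{n=1}^\infty\frac1{n\sinh(\pi ny)}
     =\frac{\pi y}{12}-2\log\mathfrak f_1(iy),\qquad
    \mathfrak f_1(iy)=e^{\pi y/24}\prod_{k=1}^\infty(1-e^{-(2k-1)\pi y}).
  \end{equation*}
  The value $\mathfrak f_1(iy)$ of Weber's function is algebraic by complex
  multiplication, and it exceeds $1$ for large $y$. Then
  $\pi^{-1}\log\mathfrak f_1(iy)$ is transcendental by the Gelfond--Schneider
  theorem. This proves the first claim.

  For the second, suppose that the four series lie in $\pi^sK$ for all
  $\tau\in K\setminus\Q$. For $n\neq0$, partial fractions in $m$ give
  \begin{equation*}
    \frac1{|n\tau+m|^6}
     =2\operatorname{Re}\sum_{k=1}^3\frac{c_k}{n^{6-k}(n\tau+m)^k},
    \qquad c_k\in K.
  \end{equation*}
  For $k=1,2,3$, the sum $\sum_m(z+m)^{-k}$ equals $\pi t$, $\pi^2(1+t^2)$ and
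  $\pi^3(t+t^3)$, where $t=\cot\pi z$. Hence
  $\sum_{(n,m)\neq0}|n\tau+m|^{-6}\in\pi^6\Q$. Summing over ideal classes, we
  get $\zeta_K(3)\in\pi^6\Q$. Let $-D$ be the discriminant of $K$. Then
  $\zeta_K(3)=\zeta(3)L(3,\chi_{-D})$, and
  $L(3,\chi_{-D})\in\pi^3\sqrt D\,\Q^\times$ by the functional equation. So
  $\zeta(3)/\pi^3\in\sqrt D\,\Q^\times$, which can hold for at most one $K$.
\end{proof}

\section{Conclusion}

Within one real quadratic field, and for functions whose real poles lie in
$\pi\Q$, we have determined which trigonometric Dirichlet series of the right
parity converge, which are algebraic multiples of $\pi^s$, what those multiples
are, and which algebraic relations hold among the remaining normalized values.

Two cases are not settled here. The first is \eqref{eq:question} for real
$\tau_j$ that generate a field of degree at least three, such as
$(\tau_1,\tau_2)=(\sqrt2,\sqrt3)$. We do not expect algebraic multiples of
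$\pi^s$ in general, but we have no proof. The second is that of a real pole
outside $\pi\Q$, as for $g(x)=1/(1+3\cos x)$. It leads to a Hecke--Mahler
series at a point of the unit circle, where Mahler's method does not apply. Does
the series, when it converges, still give a transcendental multiple of $\pi^s$?

\end{document}
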